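\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\AD}{AD}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tAD}{\widetilde{\AD}}

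\title{Automorphism groups and complexity of Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the connected automorphism group of every Richardson variety in the full flag variety of a simple group other than $G_2$, and its maximal reductive subgroup in all types. In simply laced types, the group is generated by the cluster torus and by root subgroups of the ambient group, which we list by a rule on distinguished subwords. In types $B$, $C$ and $F$ there are further vector fields, and they are linear combinations of square roots of explicit quadrics. We deduce a type-uniform formula for the complexity of an arbitrary action of a connected reductive group on a Richardson variety, and we classify the Richardson varieties that are spherical for some group. Finally, we extend the simply laced description to projected Richardson varieties.
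\end{abstract}
\maketitle

\section{Introduction}

\subsection{Group actions on Richardson varieties}
Let $G$ be a simple, simply connected, complex algebraic group with Lie algebra $\fg$. Choose opposite Borel subgroups $B$ and $B^-$, and let $T=B\cap B^-$, with root system $\Phi=\Phi^+\sqcup\Phi^-$ and Weyl group $W$. Write $X_v$ and $X^u$ for the closures in $G/B$ of the cells $X_v^\circ=BvB/B$ and $X^u_\circ=B^-uB/B$. For $u\le v$ in the Bruhat order, the \emph{Richardson variety} $\R_{u,v}=X_v\cap X^u$ is an irreducible normal projective variety of dimension $\ell(v)-\ell(u)$ \cite{Deo85,Br02}. It contains the smooth open subset $\R^\circ_{u,v}=X_v^\circ\cap X^u_\circ$.

\begin{definition}
Suppose that a connected reductive group $H$ acts on an irreducible normal variety $X$. The \emph{complexity} $c_H(X)$ is the codimension of a general orbit of a Borel subgroup of $H$. If $c_H(X)=0$, then $X$ is \emph{spherical} for $H$.
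\end{definition}

Two families of actions have been studied in depth. For the torus $T$, the Schubert and Richardson varieties of complexity zero were classified in work of P.~Karuppuchamy \cite{K13}, E.~Tsukerman and L.~Williams \cite{TW15}, and others. The complexity was computed in type $A$ by M.~Donten-Bury, L.~Escobar and I.~Portakal \cite{DEP23}. For standard Levi subgroups of $G$, a classification of the spherical Schubert varieties was conjectured by R.~Hodges and A.~Yong \cite{HY22} and proved in \cite{GHY24,CS23}. Y.~Gao and R.~Hodges \cite{GH24} then gave type-uniform formulas for the $T$-complexity of a Richardson variety and for the Levi complexity of a Schubert variety.

These results concern subgroups of $G$, but a Richardson variety can have other symmetries. E.~Gorsky, S.~Kim and M.~Sherman-Bennett \cite{GKS26} showed in type $A$ that $\R_{u,v}$ is toric for some torus exactly when $[u,v]$ is a lattice. L.~Bossinger, M.~Gorsky and J.~Simental \cite{BGS26} extended this to all types. They proved that the cluster torus of $\R^\circ_{u,v}$ always acts on $\R_{u,v}$. Its dimension is the integer $d_{u,v}$ defined by the Kazhdan--Lusztig $R$-polynomial
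\[
R_{u,v}(q)=q^n-d_{u,v}\,q^{n-1}+\cdots,\qquad n=\ell(v)-\ell(u),
\]
and it can exceed the rank of $G$. This raises the two questions addressed here. Which groups act on a Richardson variety, and what is the complexity of each action?

\subsection{Automorphisms of Richardson varieties}
M.~Demazure described the automorphism groups of smooth complete toric varieties and of flag varieties \cite{Dem70,Dem77}. S.~S.~Kannan studied those of smooth Schubert varieties \cite{Ka16}; see \cite{CKP15} for Bott--Samelson varieties. To our knowledge, no description was available for general Richardson varieties.

Fix $u\le v$, and put $\R=\R_{u,v}$ and $n=\dim\R$. Let $A=\Aut^0(\R)$ be the identity component of the automorphism group. Its Lie algebra $\fa$ is the space of vector fields on $\R$, and we write $\fa_\mu$ for its $T$-weight spaces. A root vector $e_\beta\in\fg$ is also regarded as a vector field on $G/B$. In simply laced types, all roots are called long.

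Let $\mathcal I_L(u)=\Phi^+\cap u\Phi^-$. A reduced word of $v$ determines positive roots $\beta_1,\dots,\beta_n$, one for each letter omitted by the positive distinguished subword for $u$ (see Section~\ref{sub:deodhar}).

\begin{definition}\label{def:blocked}
A positive root $\beta$ is \emph{blocked} for $[u,v]$ if there are integers $m_1,\dots,m_n\ge0$ such that
\[
\beta-m_1\beta_1-\cdots-m_j\beta_j
\]
is a root for every $j$ and lies in $\mathcal I_L(u)$ for $j=n$. A negative root $\beta$ is blocked if $w_0\beta$ is blocked for $[w_0v,w_0u]$. A root $\beta$ is \emph{active} if $x^{-1}\beta\in\Phi^-$ for some $x\in[u,v]$.
\end{definition}

We will see that $\beta$ is unblocked exactly when the root subgroup $U_\beta$ preserves $\R$. In particular, the notion does not depend on the reduced word.

Now suppose that $G$ has type $B$, $C$ or $F$ and that $\beta$ is short. Let $\gamma_1,\dots,\gamma_m$ be the positive roots orthogonal to $\beta$ for which $\beta\pm\gamma_i$ are roots, listed by increasing height. Put
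\[
Q_r=e_\beta^2+\sum_{i=1}^r e_{\beta+\gamma_i}e_{\beta-\gamma_i}\in\Sym^2\fg\qquad(0\le r\le m),
\]
with the root vectors scaled so that $Q_m$ is invariant under the derived group of the centralizer of $\beta^\vee$. A \emph{square root of $Q_r$ along $\R$} is a section $\xi$ of the restricted tangent bundle $\mathcal T_{G/B}|_\R$ with $\xi^2=Q_r|_\R$. For example, $e_\beta$ is a square root of $Q_0$.

\begin{theorem}\label{thm:aut}
For $u\le v$ in $W$, we have $\fa=\fa_0\oplus\bigoplus_{\beta\in\Phi}\fa_\beta$, and the following hold.
\begin{enumerate}
\item The centralizer $\TT$ of $T$ in $A$ is a maximal torus of $A$. It has dimension $d_{u,v}$ and Lie algebra $\fa_0$.
\item Let $\beta$ be long. If $\beta$ is active and unblocked, then $\fa_\beta$ is the line spanned by $e_\beta$. Otherwise $\fa_\beta=0$.
\item Let $\beta$ be short, in type $B$, $C$ or $F$. Then $\fa_\beta$ consists of those linear combinations of square roots of $Q_0,\dots,Q_m$ along $\R$ that are tangent to $\R$.
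\end{enumerate}
\end{theorem}

In part (3), both the existence of the square roots and the tangency can be read from explicit polynomials, as explained at the end of Section~\ref{sub:short}. The torus in part (1) is the one constructed in \cite{BGS26}. We give a short independent construction, which also proves its maximality. The only weight spaces left undetermined are those of the short roots in type $G_2$.

\begin{corollary}\label{cor:simply-laced}
If $G$ is simply laced, then $\Aut^0(\R_{u,v})$ is the product of $\TT$ and the image of $\Stab_G(\R_{u,v})^0$.
\end{corollary}

This fails already in type $B_2$, by Example~\ref{ex:BC}.

\subsection{Reductive group actions and their complexity}
Let $L$ be a Levi subgroup of $A$ containing $\TT$. Define
\[
\Psi^+=\{\beta\in\Phi^+\mid s_\beta[u,v]=[u,v]\text{, and some }\xi\in\fa_\beta\text{ is nonzero at }vB\}
\]
and $\Psi=\Psi^+\sqcup-\Psi^+$. The next two results hold in every type, including $G_2$.

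\begin{theorem}\label{thm:levi}
Restriction to $T$ is an isomorphism from the root system of $L$ to $\Psi$. Moreover, suppose that $\beta\in\Phi^+$ satisfies $s_\beta[u,v]=[u,v]$.
\begin{enumerate}
\item In type $A$, we always have $\beta\in\Psi$.
\item If $\beta$ is long or $G$ has type $G_2$, then $\beta\in\Psi$ if and only if $\beta$ is unblocked.
\item In the remaining cases, the square roots of the $Q_r$ along $\R$ can be signed to take the value $e_\beta$ at $vB$. Then $\beta\in\Psi$ if and only if some linear combination of them with nonzero coefficient sum is tangent to $\R$.
\end{enumerate}
\end{theorem}

Let $B_L\subseteq L$ be the Borel subgroup corresponding to $\Psi^+$. Every action of a connected reductive group on $\R$ factors through a conjugate of a subgroup $H\subseteq L$ having a Borel subgroup $B_H\subseteq B_L$ and a maximal torus $T_H\subseteq B_H\cap\TT$. It therefore suffices to treat such $H$.

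Each edge $e$ of the Bruhat graph of $[u,v]$ has a root label $\wt(e)$, which lifts to a character $[e]$ of $\TT$. The linear relations among these characters are given combinatorially in Definition~\ref{def:universal}. Let $E_v$ be the set of edges at the vertex $v$.

\begin{theorem}\label{thm:complexity}
Let $H$ be as above, with positive roots $\Phi_H^+$. Let $\Lambda_H$ be obtained from the multiset $\{[e]|_{T_H}\mid e\in E_v\}$ by removing one copy of each element of $\Phi_H^+$. Then
\[
c_H(\R_{u,v})=\ell(v)-\ell(u)-|\Phi_H^+|-\dim\Span\Lambda_H .
\]
In particular, the least complexity of any action of a connected reductive group on $\R_{u,v}$ is
\[
c(u,v)=\ell(v)-\ell(u)-|\Psi^+|-\dim\Span\{[e]\mid e\in E_v,\ \wt(e)\notin\Psi\},
\]
and $\R_{u,v}$ is spherical for some group if and only if $c(u,v)=0$.
\end{theorem}

Taking for $H$ the image of $T$, or of a standard Levi subgroup when $u=\mathrm{id}$, gives the two formulas of \cite{GH24}. Taking $H=\TT$ shows that the least complexity of a torus action is $\ell(v)-\ell(u)-d_{u,v}$. The vanishing of this number is the toric criterion of \cite{GKS26,BGS26}, and by \cite{BGL26} the number depends only on the poset $[u,v]$. In contrast, Example~\ref{ex:BC} shows that the poset does not determine sphericity.

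Section~\ref{sec:prelim} collects background and a lemma on the weights of sections of vector bundles. Section~\ref{sec:aut} proves Theorem~\ref{thm:aut}. Section~\ref{sec:complexity} proves Theorems~\ref{thm:levi} and~\ref{thm:complexity}, and ends by extending Corollary~\ref{cor:simply-laced} to partial flag varieties.

\section{Preliminaries}\label{sec:prelim}

In this section $G$ may be any connected reductive group. We identify $x\in W$ with the point $xB$, and write $\dot x$ for a representative in $N_G(T)$.

\subsection{Combinatorics of Bruhat intervals}
We use the \emph{lifting property} \cite[Proposition~2.2.7]{BB05}: if $s$ is simple, $x\le y$, $sx>x$ and $sy<y$, then $x\le sy$ and $sx\le y$. For $sv<v$, the recursion for $R$-polynomials gives
\begin{equation}\label{eq:d}
d_{u,v}=\begin{cases}
d_{su,sv}&\text{if }su<u,\\
d_{u,sv}&\text{if }u<su\le sv,\\
d_{u,sv}+1&\text{if }u<su\not\le sv.
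\end{cases}
\end{equation}

The \emph{Bruhat graph} of $[u,v]$ has an edge $e=\{x,y\}$ whenever $u\le x<y\le v$ and $y=s_\beta x=xs_\gamma$ with $\beta,\gamma\in\Phi^+$. Put $\wt(e)=\beta$ and $\gamma_e=\gamma$. The $T$-fixed points of $\R_{u,v}$ are the vertices of this connected graph, and its irreducible $T$-stable curves $C_e\cong\mathbb P^1$ correspond to the edges. The tangent weight of $C_e$ at $y$ is $\wt(e)$. The line bundle $\mathcal L_\lambda$ attached to a weight $\lambda$ has degree $\langle\lambda,\gamma_e^\vee\rangle$ on $C_e$.

\begin{definition}\label{def:universal}
Let $\tAD(u,v)$ be the real vector space with a generator $[e]$ for each edge, and a relation
\[
\sum_{e\in C}\pm\langle\lambda,\gamma_e^\vee\rangle\,[e]=0
\]
for each weight $\lambda$ and each oriented cycle $C$. The sign records whether $C$ traverses $e$ upward or downward.
\end{definition}

The map $[e]\mapsto\wt(e)$ sends $\tAD(u,v)$ onto the space $\AD(u,v)$ of \cite{GH24}. The dual of $\tAD(u,v)$ is the space of maps $\varphi:[u,v]\to\mathbb R\Phi^\vee$ with $\varphi(y)-\varphi(x)\in\mathbb R\gamma_e^\vee$ on every edge $e=\{x,y\}$, modulo constants. M.~Dyer \cite{Dy97} computed the dimension of this space (see also \cite[Section~3]{GG26}):
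\begin{equation}\label{eq:dyer}
\dim\tAD(u,v)=d_{u,v}.
\end{equation}

\subsection{Deodhar coordinates}\label{sub:deodhar}
For a regular dominant cocharacter $\nu$, the cells $X_x^\circ$ and $X^x_\circ$ consist of the points $z$ for which $\nu(t)z$ tends to $x$ as $t\to0$ and as $t\to\infty$, respectively. This gives the following known fact (cf.\ \cite{BCP24}).

\begin{lemma}\label{lem:convex}
A closed $T$-stable subset of $G/B$ whose fixed points lie in $[u,v]$ is contained in $\R_{u,v}$.
\end{lemma}

\begin{lemma}\label{lem:recursion}
Let $s=s_\alpha$ be simple with $sv<v$. Then $U_{-\alpha}$ preserves $\R_{u,v}$, and the following hold.
\begin{enumerate}
\item If $u\le sv$, then the action map $U_{-\alpha}\times\R_{u,sv}\to\R_{u,v}$ is birational.
\item If $u\not\le sv$, then $\R_{u,v}=\dot s\R_{su,sv}$, and $U_\alpha$ preserves $\R_{su,sv}$.
\item If $su<u$, then $\R^\circ_{u,v}\cong\R^\circ_{su,sv}$.
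\end{enumerate}
\end{lemma}

\begin{proof}
Both $X_v$ and $X^u$ are $U_{-\alpha}$-stable. The open subset $\dot s^{-1}X_v^\circ\cong U_{-\alpha}\times X^\circ_{sv}$ of $X_v$ meets $X^u$ in $U_{-\alpha}\times(X^\circ_{sv}\cap X^u)$, which proves (1).

In (2), the lifting property shows that every $x\in[u,v]$ has $sx<x$, and then that $sx\in[su,sv]$. By Lemma~\ref{lem:convex}, $\dot s^{-1}\R_{u,v}\subseteq\R_{su,sv}$. The dimensions agree, so equality holds.

For (3), each point of $X_v^\circ$ is uniquely $a\dot sy$ with $a\in U_\alpha$ and $y\in X^\circ_{sv}$. Let $P^-=B^-\sqcup B^-\dot sB^-$. For $y$ in the $P^-$-orbit $X^u_\circ\sqcup X^{su}_\circ$, exactly one coset $B^-h\subset P^-$ satisfies $hy\in X^u_\circ$. The cosets $B^-a\dot s$ are those other than $B^-$. Hence $a\dot sy\mapsto y$ is a bijective morphism $\R^\circ_{u,v}\to\R^\circ_{su,sv}$ of smooth varieties, and so an isomorphism.
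\end{proof}

Fix a reduced word of $v$, with first letter $s=s_\alpha$. Define the sequence $(\beta_1,\dots,\beta_n)$ of $[u,v]$ recursively. If $u\le sv$, it is $\alpha$ followed by the sequence of $[u,sv]$. Otherwise it is the image under $s$ of the sequence of $[su,sv]$. Put
\begin{equation}\label{eq:g}
g=g(p)=\exp(p_1e_{-\beta_1})\cdots\exp(p_ne_{-\beta_n}).
\end{equation}
By Lemma~\ref{lem:recursion}, $p\mapsto g(p)uB$ is a birational morphism $\C^n\to\R_{u,v}$. It is the Marsh--Rietsch parameterization for the positive distinguished subword \cite{MR04}, in the form given in \cite[Section~3.2]{GH24}. In particular, the $\beta_j$ are positive, and the map embeds $(\C^*)^n$ as an open subset of $\R^\circ_{u,v}$.

\subsection{Weights of sections}
Let $Z\subseteq G/B$ be closed, irreducible and $T$-stable, and let $\nu$ be any cocharacter of $T$. Exactly one component $F$ of $(G/B)^\nu$ has an attracting set
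\[
F^+=\{z\mid\lim_{t\to0}\nu(t)z\in F\}
\]
that meets $Z$ in a dense open subset. Put $Z_\nu=Z\cap F$. This is the image of $Z\cap F^+$ under the limit map, so it is irreducible.

The component $F$ is the full flag variety of the centralizer $M$ of $\nu$. The sets $X_v\cap F$ and $X^u\cap F$ are closed, and stable under $B\cap M$ and $B^-\cap M$ respectively. Therefore $(\R_{u,v})_\nu$, being irreducible, is a Richardson variety of $F$.

\begin{lemma}\label{lem:weights}
Let $V$ be a $T$-module, and let $P$ be the convex hull of its weights. Let $\mathcal E$ be a $T$-equivariant quotient bundle of $V\otimes\mathcal O_Z$, and let $\sigma\ne0$ be a section of $\mathcal E$ of weight $\mu$.
\begin{enumerate}
\item We have $\mu\in P$.
\item If $\nu$ attains its maximum on $P$ at $\mu$, then $\sigma|_{Z_\nu}\ne0$.
\item If $\mu$ is a vertex of $P$, then $\sigma$ is the image of a vector in $V_\mu$, and $\sigma$ is nonzero at some $T$-fixed point.
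\end{enumerate}
\end{lemma}

\begin{proof}
Given $\nu$, choose a fixed point $x\in Z_\nu$ and vectors $v_i\in V$, of weights $\mu_i$, that map to a basis of the fiber $\mathcal E_x$. Write $\sigma=\sum f_iv_i$. The rational functions $f_i$ satisfy
\[
f_i(\nu(t)z)=t^{\langle\mu_i-\mu,\nu\rangle}f_i(z).
\]
They are regular at $x$, and hence at $z_0=\lim_{t\to0}\nu(t)z$ for general $z\in Z$. Thus $\langle\mu,\nu\rangle\le\langle\mu_i,\nu\rangle$ whenever $f_i\ne0$. Since $\nu$ is arbitrary, (1) follows. In (2) these inequalities are equalities, so $f_i(z_0)=f_i(z)$ and $\sigma(z_0)\ne0$.

For (3), choose a regular $\nu$ as in (2). Then $Z_\nu=\{x\}$ and $\sigma(x)\ne0$. Some vector in $V_\mu$ has the same value at $x$, and (2) shows that its image equals $\sigma$.
\end{proof}

We also use three standard facts about a normal projective rational variety $X$ (see, for example, \cite{Br17}). The group $\Aut^0(X)$ is a linear algebraic group whose Lie algebra is the space of vector fields on $X$. Some positive power of each line bundle can be linearized for this group. By Blanchard's lemma, an action of a connected group on a variety $Y$ descends along any proper morphism $f:Y\to X$ with $f_*\mathcal O_Y=\mathcal O_X$, in particular along any proper birational one.

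\section{The automorphism group of a Richardson variety}\label{sec:aut}

Write $\R^\circ=\R^\circ_{u,v}$ and $\HH=H^0(\R,\mathcal T_{G/B}|_\R)$. The Lie algebra $\fa$ consists of the elements of $\HH$ that are tangent to $\R$ at a general point. Since $\dot w_0\R_{u,v}=\R_{w_0v,w_0u}$, statements about negative roots follow from those about positive roots.

\subsection{The maximal torus}
A regular differential form on a smooth variety is \emph{logarithmic} if it has logarithmic poles on a normal crossings compactification. This property does not depend on the compactification, and it is preserved by pullback \cite[Section~3.2]{Del71}.

By \cite{Br02,KS14}, $\R$ has a projective resolution $Y\to\R$ that is an isomorphism over $\R^\circ$, and for which $D=Y\setminus\R^\circ$ is a reduced anticanonical divisor with simple normal crossings. Let $\omega$ be a generator of the trivial line bundle $\Omega^n_Y(\log D)$.

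\begin{proposition}\label{prop:torus}
The centralizer $\TT$ of $T$ in $A$ is a maximal torus, and it is the identity component of the stabilizer of $\R^\circ$. Its Lie algebra consists of the vector fields $\xi$ on $\R^\circ$ for which the contraction $\iota_\xi\omega$ is logarithmic. In particular, $\dim\TT$ depends only on the variety $\R^\circ$.
\end{proposition}

\begin{proof}
Let $K$ be the identity component of the stabilizer of $\R^\circ$. Let $J\subseteq K$ be a copy of $\mathbb G_a$ or $\mathbb G_m$, generated by the vector field $\xi$. The pullback of $\omega$ under the action map $J\times\R^\circ\to\R^\circ$ is logarithmic. Now $\mathbb G_a$ has no nonzero logarithmic $1$-form, and those of $\mathbb G_m$ are the multiples of $dt/t$. By the K\"unneth formula, $\iota_\xi\omega$ is zero in the first case and logarithmic in the second. The first case is impossible, so $K$ is a torus, and $\iota_\xi\omega$ is logarithmic for all $\xi\in\Lie K$.

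Conversely, contraction with $\omega$ identifies $\mathcal T_Y(-\log D)$ with $\Omega_Y^{n-1}(\log D)$. So a field with logarithmic contraction lies in the Lie algebra of $\Aut^0(Y,D)$, and it descends to $\Lie K$ by Blanchard's lemma.

The group $\TT$ is connected, being the centralizer of a torus. It therefore fixes every $T$-fixed point, and it preserves the attracting sets $\R\cap X_x^\circ$ and $\R\cap X^x_\circ$. Hence $\TT\subseteq K$. Since $K$ is commutative and contains the image of $T$, we have $\TT=K$, and this torus is maximal.
\end{proof}

Note that $\TT$ preserves each Richardson subvariety of $\R$ and each curve $C_e$. Choose $\lambda$ so that $\mathcal L_\lambda|_\R$ is very ample and $A$-linearized. Let $\sigma_u$ and $\sigma_v$ be its extremal weight sections with nonvanishing loci $\R\cap X^u_\circ$ and
\[
\Omega=\R\cap X_v^\circ .
\]
The ring $\C[X^u_\circ]$ is generated by coordinates whose weights are distinct positive roots, and $\C[X_v^\circ]$ by coordinates whose weights are negative roots. For $\xi\in\fa_\mu$, the function $\xi\sigma_v/\sigma_v$ on $\Omega$ has weight $\mu$. It follows that $\sigma_v$ is a $\TT$-eigenvector and that
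\begin{equation}\label{eq:sigma}
\fa_\beta\,\sigma_v=0\qquad\text{for all }\beta\in\Phi^+.
\end{equation}

\begin{lemma}\label{lem:simple}
If $\alpha$ is a simple root, then $\dim\fa_{\pm\alpha}\le1$.
\end{lemma}

\begin{proof}
The functions of weight $\alpha$ on $\R\cap X^u_\circ$ form a space of dimension at most one, and $\xi\mapsto\xi\sigma_u/\sigma_u$ maps $\fa_\alpha$ to it. An element of the kernel kills both $\sigma_u$ and $\sigma_v$. It therefore lies in the Lie algebra of the stabilizer of $\R^\circ$, which is $\fa_0$, and so it vanishes.
\end{proof}

\begin{proposition}\label{prop:dimension}
We have $\dim\TT=d_{u,v}$.
\end{proposition}

\begin{proof}
Both sides vanish for $v=\mathrm{id}$, so it suffices to verify the recursion \eqref{eq:d}. Let $s=s_\alpha$ with $sv<v$. If $su<u$, use Lemma~\ref{lem:recursion}(3) and Proposition~\ref{prop:torus}.

Suppose that $su>u$. Let $\R'=\R_{u,sv}$, with torus $\TT'$. The group $L_\alpha=\langle T,U_{\pm\alpha}\rangle$ preserves $\R$, and $TU_\alpha$ preserves $\R'$. By Lemma~\ref{lem:recursion}(1), the morphism $L_\alpha\times^{TU_\alpha}\R'\to\R$ is birational. Let $K\subseteq\TT$ and $K'\subseteq\TT'$ be the identity components of the centralizers of $L_\alpha$ and $U_\alpha$, respectively. Restriction embeds $K$ in $K'$. Conversely, $K'$ acts on $L_\alpha\times^{TU_\alpha}\R'$ commuting with $L_\alpha$, and hence on $\R$. Thus $K\cong K'$.

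By Lemma~\ref{lem:simple}, $\TT$ scales $e_\alpha$ and $e_{-\alpha}$. The two characters are nontrivial, and they are opposite because $0\ne[e_\alpha,e_{-\alpha}]\in\fa_0$. So $K$ has codimension one in $\TT$. Likewise, $K'$ has codimension one in $\TT'$ if $U_\alpha$ acts nontrivially on $\R'$, and $K'=\TT'$ otherwise.

If $su\le sv$, then $U_\alpha$ moves the point $su\in\R'$. If $su\not\le sv$, then every atom $a$ of $[u,sv]$ has $sa>a$ by the lifting property. In that case $U_\alpha$ preserves every $X^a$ and every Schubert variety, so it preserves $\R^\circ_{u,sv}$ and acts trivially by Proposition~\ref{prop:torus}. This gives the last two cases of \eqref{eq:d}.
\end{proof}

Let $\chi_e$ be the weight of $\TT$ on the tangent line to $C_e$ at its upper endpoint.

\begin{lemma}\label{lem:cone}
Let $S\subseteq\Omega$ be closed, irreducible and $\TT$-stable. The $\TT$-weights of $\C[S]$ have the same real span as the characters $\chi_e$ with $e\in E_v$ and $C_e\cap\Omega\subseteq S$.
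\end{lemma}

\begin{proof}
One inclusion follows by restricting functions to the curves. For the other, a regular dominant cocharacter contracts $S$ to $v$, so the weights generate a pointed cone. Each extremal ray defines a quotient of $\C[S]$, and hence a positive-dimensional subvariety on which $\TT$ acts through a one-dimensional torus. This subvariety contains a $\TT$-stable curve through $v$, whose character $\chi_e$ is parallel to the ray.
\end{proof}

\begin{proposition}\label{prop:edges}
The map $[e]\mapsto\chi_e$ is an isomorphism $\tAD(u,v)\to X^*(\TT)_{\mathbb R}$.
\end{proposition}

\begin{proof}
The fiber weights of a $\TT$-linearized line bundle at the two ends of $C_e$ differ by its degree on $C_e$ times $\chi_e$. Summing around a cycle gives the relations of Definition~\ref{def:universal}. Since $\TT$ acts faithfully on $\Omega$, the map is surjective by Lemma~\ref{lem:cone}. The dimensions agree by \eqref{eq:dyer} and Proposition~\ref{prop:dimension}.
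\end{proof}

From now on we identify $[e]$ with $\chi_e$.

\subsection{Root vectors via Deodhar coordinates}
Let $\mathfrak b_u\subset\fg$ be the Lie algebra of the stabilizer of $uB$. Translation by the element $g=g(p)$ of \eqref{eq:g} identifies $\fg/\mathfrak b_u$ with the tangent space of $G/B$ at $guB$. In this way each $\xi\in\HH$ gives an element
\[
\hat\xi\in\C[p_1,\dots,p_n]\otimes\fg/\mathfrak b_u .
\]
For $z\in\fg$, $\hat z$ is the class of $\Ad(g^{-1})z$.

\begin{proposition}\label{prop:tangent}
Let $\beta\in\Phi^+$. A section $\xi\in\HH_\beta$ is tangent to $\R$ if and only if $\hat\xi$ has no component along any $e_\delta$ with $\delta\in\mathcal I_L(u)$. In particular, $U_\beta$ preserves $\R$ if and only if $\beta$ is unblocked.
\end{proposition}

\begin{proof}
The cells $X_v^\circ$ and $X^u_\circ$ meet transversally, so we may test tangency to them separately. The normal bundle of $X_v^\circ$ has a frame of sections whose weights are negative roots, and the weights of $\C[\Omega]$ are sums of negative roots. Hence $\xi$ is always tangent to $X_v^\circ$. The cell $X^u_\circ$ is preserved by $g$, and its normal weights at $u$ form the set $\mathcal I_L(u)$. This proves the first assertion.

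The coefficient of $p_1^{m_1}\cdots p_n^{m_n}$ in $\Ad(g^{-1})e_\beta$ is a nonzero multiple of
\[
(\operatorname{ad}e_{-\beta_n})^{m_n}\cdots(\operatorname{ad}e_{-\beta_1})^{m_1}e_\beta .
\]
Suppose that its weight lies in $\mathcal I_L(u)$. Then no intermediate weight is zero. Since root strings are irreducible $\mathfrak{sl}_2$-modules, the vector is nonzero exactly when all the partial differences in Definition~\ref{def:blocked} are roots. This proves the second assertion.
\end{proof}

\subsection{Short roots}\label{sub:short}
Let $G$ have type $B_k$, $C_k$ or $F_4$, and let $\beta$ be short. The largest weight of $\beta^\vee$ on $\fg$ is $2$. The corresponding weight space $V$ has the basis
\[
x_0=e_\beta,\qquad x_{\pm i}=e_{\beta\pm\gamma_i}\quad(1\le i\le m).
\]
The centralizer $M$ of $\beta^\vee$ has type $B_{k-1}$, $B_1\times C_{k-2}$ or $B_3$, respectively. In each case a factor of type $B_m$ acts on $V$ by the vector representation, and any other factor acts trivially. The simple roots of the first factor are $\delta_0=\gamma_1$ and $\delta_r=\gamma_{r+1}-\gamma_r$ for $0<r<m$. The subgroup $\mathrm{SL}_2$ attached to $\delta_r$ fixes every $Q_j$ with $j\ne r$, while
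\begin{equation}\label{eq:derivative}
e_{\pm\delta_r}\cdot Q_r\ \text{ is a nonzero multiple of }\ x_{\pm(r+1)}\,x_{\mp r}.
\end{equation}

Let $\mathcal E$ be an $M$-equivariant quotient bundle of $V\otimes\mathcal O$ on the full flag variety of $M$. For a Richardson variety $Z$ in this flag variety, let $E_Z\subseteq Z\times V^*$ be the total space of $\mathcal E^*|_Z$. It is irreducible and normal. Elements of $\Sym V$ and sections of $\mathcal E|_Z$ are functions on $E_Z$.

\begin{lemma}\label{lem:square}
For every such $Z$, the following hold.
\begin{enumerate}
\item The distinct nonzero functions on $E_Z$ among $Q_0,\dots,Q_m$ are algebraically independent.
\item The space $H^0(Z,\mathcal E)_\beta$ is spanned by sections whose square is one of the $Q_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $Q_r$ \emph{redundant} on $Z$ if, as a function on $E_Z$, it is zero or equal to some $Q_j$ with $j\ne r$. If one of the products in \eqref{eq:derivative} vanishes on $E_Z$, then so does one of its factors. Therefore:
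\begin{itemize}
\item[$(*)$] if $U_{\delta_r}$ or $U_{-\delta_r}$ preserves $Z$ and fixes $Q_r|_{E_Z}$, then $Q_r$ is redundant on $Z$.
\end{itemize}

We use induction on the length of the top element of the interval defining $Z$. When this length is zero, $E_Z$ is a coordinate subspace of $V^*$ and both statements are clear. Otherwise, Lemma~\ref{lem:recursion} gives a simple root $\alpha$ of $M$ and a Richardson variety $Z'$, covered by the induction hypothesis, with
\[
Z=\dot s_\alpha Z'\qquad\text{or}\qquad Z=\overline{U_{-\alpha}Z'}.
\]
We write the proof for $\alpha=\delta_r$. If $\alpha$ belongs to the other factor, the same proof applies with no exceptional index $r$.

The $Q_j$ with $j\ne r$ are $\mathrm{SL}_2$-invariant, so they satisfy the same polynomial relations on $E_Z$ as on $E_{Z'}$. Suppose that $Q_r$ is not redundant on $Z$. By $(*)$ it is not $U_{-\alpha}$-invariant. Since $U_{-\alpha}$ is connected, it follows that
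\begin{equation}\label{eq:trans}
Q_r\text{ is transcendental over }\C(E_Z)^{U_{-\alpha}}.
\end{equation}
This proves (1). For (2), we treat the two possibilities in turn.

\textbf{Case 1:} $Z=\dot s_\alpha Z'$. If $r=0$, then $\dot s_\alpha$ fixes every $Q_j$ and we are done. Let $r>0$, and suppose that $Q_r=\phi^2$ on $E_{Z'}$. The group $U_\alpha$ preserves $Z'$. The weight $\beta+\alpha$ lies outside the convex hull of the weights of $V$, so $e_\alpha\cdot\phi=0$ by Lemma~\ref{lem:weights}(1). By $(*)$, $Q_r$ is redundant on $Z'$. Hence $H^0(Z',\mathcal E)_\beta$ is always spanned by square roots of the $Q_j$ with $j\ne r$, and we transport these by $\dot s_\alpha$.

\textbf{Case 2:} $Z=\overline{U_{-\alpha}Z'}$. Let $\phi\in H^0(Z,\mathcal E)_\beta$. By Lemma~\ref{lem:weights}, the section $e_{-\alpha}\cdot\phi$ vanishes if $r>0$, and is a multiple of $x_{-1}$ if $r=0$. After subtracting a multiple of $x_0$, we may assume that $\phi$ is $U_{-\alpha}$-invariant.

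The map $U_{-\alpha}\times E_{Z'}\to E_Z$ is birational. So for $j\ne r$, a square root of $Q_j$ on $E_{Z'}$ extends to an invariant rational square root of $Q_j$ on $E_Z$. This extension is regular by normality. Subtracting a combination of such extensions and rescaling, we arrive at one of two situations. Either $\phi$ vanishes on $Z'$, and hence on $Z$, or $\phi^2=Q_r$ on $E_{Z'}$ with $Q_r$ not redundant on $Z'$. We show that the second is impossible.

Since $E_Z\to V^*$ is proper, $\phi$ is integral over $\Sym V$. Taking weight components in an equation of integral dependence, we see that $\phi$ is integral over $\C[x_0,x_1x_{-1},\dots,x_mx_{-m}]$. So $\phi$ is algebraic over $\Bbbk(Q_r)$, where $\Bbbk\subseteq\C(E_Z)$ is the field generated by the $Q_j$ with $j\ne r$. Since $Z'\subset Z$, the function $Q_r$ is not redundant on $Z$, and by \eqref{eq:trans} it is transcendental over $\Bbbk(\phi)$. Comparing transcendence degrees shows that $\phi$ is algebraic over $\Bbbk$.

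Invariant regular functions restrict injectively to $E_{Z'}$. Therefore, on $E_{Z'}$, the function $Q_r=\phi^2$ is algebraic over the other $Q_j$. This contradicts (1) for $Z'$.
\end{proof}

\begin{proposition}\label{prop:short}
The space $\HH_\beta$ is spanned by the square roots of $Q_0,\dots,Q_m$ along $\R$.
\end{proposition}

\begin{proof}
Take $\nu=\beta^\vee$, and let $Z=\R_\nu\subseteq F$ as in Section~\ref{sec:prelim}. Let $\mathcal E$ be the part of $\mathcal T_{G/B}|_F$ of $\nu$-weight $2$, which is a quotient of $V\otimes\mathcal O_F$. By Lemma~\ref{lem:weights}(2), applied to the $T$-module $\fg$, restriction embeds $\HH_\beta$ in $H^0(Z,\mathcal E)_\beta$. By Lemma~\ref{lem:square}, it suffices to extend each square root $\phi$ of $Q_j$ from $Z$ to a square root along $\R$.

A point $z\in F^+$ is obtained from its limit $z_0\in F$ by an element of the unipotent group whose roots are positive on $\nu$. This group centralizes $V$, so the maps from $V$ to the tangent spaces at $z$ and at $z_0$ have the same kernel. Thus $\phi(z_0)$ determines a tangent vector at $z$ whose square is $Q_j$. We obtain a square root of $Q_j$ over the dense open set $\R\cap F^+$. It extends to $\R$ because $\R$ is normal.
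\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
The bundle $\mathcal T_{G/B}$ is a quotient of $\fg\otimes\mathcal O$. The weights of $\HH$ lie in the root lattice, and by Lemma~\ref{lem:weights}(1) they lie in the convex hull of $\Phi$. They are therefore roots or zero.

Part (1) follows from Propositions~\ref{prop:torus} and~\ref{prop:dimension}. A long root $\beta$ is a vertex of the convex hull of $\Phi$. By Lemma~\ref{lem:weights}(3), $\HH_\beta$ is spanned by $e_\beta|_\R$, and this section is nonzero exactly when $\beta$ is active. Part (2) now follows from Proposition~\ref{prop:tangent}. Part (3) follows from Proposition~\ref{prop:short}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simply-laced}]
By Theorem~\ref{thm:aut}, the image of $\Lie\Stab_G(\R)$ contains $\fa_\beta$ for every root $\beta$. It is therefore normalized by $\TT$, and together with $\Lie\TT$ it spans $\fa$.
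\end{proof}

\begin{remark}
Part (3) of Theorem~\ref{thm:aut} is applied as follows. By normality, $Q_r$ has a square root along $\R$ exactly when the class of $\Ad(g^{-1})Q_r$ is a square in the polynomial ring $\C[p]\otimes\Sym(\fg/\mathfrak b_u)$. For $\beta\in\Phi^+$, the space $\fa_\beta$ then consists of the combinations of these square roots in which no $e_\delta$ with $\delta\in\mathcal I_L(u)$ appears.
\end{remark}

\section{The reductive complexity of Richardson varieties}\label{sec:complexity}

\subsection{The Levi subgroup}
For $\beta\in\Phi^+$, let $T_\beta\subset T$ be the identity component of $\ker\beta$. Each connected component of the fixed locus $\R^{T_\beta}$ is either a $T$-fixed point or a curve $C_e$ with $\wt(e)=\beta$. Note also that $\fa_{-\beta}$ vanishes at $v$, since the tangent weights of $\R$ at $v$ are positive roots.

\begin{proposition}\label{prop:levi}
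Restriction to $T$ is an isomorphism from the root system of $L$ to $\Psi$. The root of $L$ above $\beta\in\Psi^+$ is $[e]$, where $e=\{s_\beta v,v\}$. Its reflection acts on $[u,v]$ as left multiplication by $s_\beta$.
\end{proposition}

\begin{proof}
Let $\tilde\beta$ be a root of $L$. By Theorem~\ref{thm:aut}, it restricts to a root $\beta$, which we may assume positive. Consider the corresponding homomorphism $\mathrm{SL}_2\to L$ and its Weyl group element $\tau$.

The element $\tau$ normalizes $\TT$, so it acts on the Bruhat graph. Since $A$ is connected, $\tau$ preserves the degrees of all line bundles on the curves $C_e$, and hence the labels $\gamma_e$. Thus $\tau(x)x^{-1}$ is constant along edges. So $\tau$ acts on $[u,v]$ as left multiplication by some $w\in W$.

Suppose that $\mathrm{SL}_2$ fixes every $x\in[u,v]$. Then the coroot of $\tilde\beta$ acts trivially on the fibers of $\mathcal L_\lambda$ at these points. It therefore pairs to zero with every $[e]$, contradicting Proposition~\ref{prop:edges}. So some $x$ is moved. As $\mathrm{SL}_2$ commutes with $T_\beta$, the orbit of $x$ is the curve joining $x$ to $s_\beta x$. Hence $\tau(x)=s_\beta x$ and $w=s_\beta$.

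It follows that $s_\beta[u,v]=[u,v]$, and that the orbit of $v$ is the curve $C_e$ with $e=\{s_\beta v,v\}$. The root vector of $\tilde\beta$ is thus nonzero at $v$. So $\beta\in\Psi^+$ and $\tilde\beta=[e]$. In particular, restriction is injective on the roots of $L$.

Conversely, let $\beta\in\Psi^+$, and choose $\xi\in\fa_\beta$ that is nonzero at $v$. By Lemma~\ref{lem:convex}, $\dot s_\beta$ preserves $\R$, so it carries $\xi$ to a field $\xi'\in\fa_{-\beta}$. The connected group $Z_A(T_\beta)$ preserves the curve joining $v$ to $s_\beta v$, and on this curve $\xi$ and $\xi'$ generate $\mathfrak{sl}_2$. So $Z_A(T_\beta)$ is not solvable, and its Levi subgroup $Z_L(T_\beta)$ is larger than $\TT$. Hence some root of $L$ restricts to $\beta$.

Finally, $\tau$ sends $[e]$ to $\pm[s_\beta e]$, with the same sign as in $s_\beta\wt(e)=\pm\wt(s_\beta e)$. Restriction to $T$ therefore intertwines $\tau$ and $s_\beta$, and so it preserves Cartan integers.
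\end{proof}

\begin{lemma}\label{lem:G2}
In type $G_2$, the group $U_\beta$ preserves $\R$ for every short root $\beta\in\Psi^+$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the short and long simple roots. If $\beta=a$, then $s_au>u$ and the claim is clear. In the dihedral group of order $12$, an interval that is stable under a nonsimple reflection either has two elements or has the form $[u,w_0u]$. The claim is clear for a curve and for $G/B$. So assume that $v=w_0u$ with $\ell(u)\in\{1,2\}$. The only reflections preserving $[u,v]$ are then $s$ and $w_0s$, where $s$ is the simple reflection with $su>u$. Hence $\beta=2a+b$, $s=s_b$, and $u\in\{s_a,s_as_b\}$.

Let $u=s_as_b$. The subgroup of $G$ with roots $\pm b,\pm\beta$ has a closed two-dimensional orbit through $u$, whose fixed points are the four elements of $[u,v]$. This orbit equals $\R$ by Lemma~\ref{lem:convex}.

We show that $u=s_a$ cannot occur. Here $d_{u,v}=2$. The variety $\R$ is a $\mathbb P^1$-bundle over the smooth quadric threefold obtained from the five-dimensional quadric $G/P$ by setting the coordinates of weights $\pm\beta$ to zero. The remaining coordinates have weights $0,\pm a,\pm(a+b)$. By Blanchard's lemma $L$ acts on this threefold. It acts as $\mathrm{SO}_4$, since its roots are $\pm a\pm(a+b)$.

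Consider the conic on which the coordinates of weights $\pm a$ vanish. A general point of it is fixed by a subgroup $\mathrm{SO}_3$ whose coroot $\nu$ satisfies $\langle a,\nu\rangle=2$ and $\langle a+b,\nu\rangle=0$. So $\nu$ acts on the fibers over the conic with tangent weights $0$ or $\pm2$. But $u$ lies over the conic, and its fiber has tangent weight $\langle-s_ab,\nu\rangle=-\langle3a+b,\nu\rangle=-4$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levi}]
The first assertion is Proposition~\ref{prop:levi}. Now suppose that $s_\beta[u,v]=[u,v]$. Then $s_\beta v<v$, so $e_\beta$ is nonzero at $v$. Part (2) follows from Theorem~\ref{thm:aut}(2), Proposition~\ref{prop:tangent} and Lemma~\ref{lem:G2}.

For (1), recall that in type $A$ the variety $\R$ is cut out by the Pl\"ucker coordinates $\Delta_I$ that vanish on it. Since $\dot s_\beta$ preserves $\R$, the set of these indices $I$ is $s_\beta$-stable. The group $U_\beta$ changes $\Delta_I$ by a multiple of $\Delta_{s_\beta I}$, so it preserves $\R$.

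For (3), the value at $v$ of a square root of $Q_r$ has weight $\beta$, so it equals $ce_\beta$ for a scalar $c$. Comparing coefficients of $e_\beta^2$ gives $c^2=1$. Now apply Theorem~\ref{thm:aut}(3).
\end{proof}

\subsection{Orbits in the open cell}
Write $B_L=\TT\ltimes U_L$, and let $B_L^-$ be the opposite Borel subgroup. The stabilizer of $v$ in $L$ contains $B_L^-$. It equals $B_L^-$, since by Proposition~\ref{prop:levi} no reflection fixes $v$. By \eqref{eq:sigma}, the section $\sigma_v$ is a $B_L$-eigenvector that does not vanish at $v$.

These are the hypotheses of the local structure theorem of M.~Brion, D.~Luna and Th.~Vust \cite[Section~1]{BLV86}. It provides a closed $\TT$-stable subvariety $S$ of $\Omega=\{\sigma_v\ne0\}$ such that the action map
\begin{equation}\label{eq:local}
U_L\times S\longrightarrow\Omega
\end{equation}
is an isomorphism. The slice $S$ is irreducible and contains $v$. It plays the role that the heart of a Schubert variety plays in \cite{GH24}.

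\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
Let $e\in E_v$. If $\wt(e)\in\Psi$, then $C_e\cap\Omega$ lies in $U_Lv$, so it is not contained in $S$. Suppose that $\wt(e)\notin\Psi$. The projection of $C_e\cap\Omega$ to $U_L$ is fixed pointwise by $T_{\wt(e)}$, and the only such point of $U_L$ is the identity. So $C_e\cap\Omega\subseteq S$. By Lemma~\ref{lem:cone}, the weights of $\C[S]$ have the same span as
\[
\{[e]\mid e\in E_v,\ \wt(e)\notin\Psi\}.
\]
By Proposition~\ref{prop:levi}, the remaining characters $[e]$ with $e\in E_v$ are the weights of $\Lie U_L$.

Write $B_H=T_H\ltimes U_H$, so that $U_H\subseteq U_L$. By \eqref{eq:local}, the $B_H$-orbits in $\Omega$ correspond to the $T_H$-orbits in the affine variety
\[
(U_H\backslash U_L)\times S,
\]
and this correspondence preserves codimension. The latter variety has dimension $n-|\Phi_H^+|$. The dimension of a general $T_H$-orbit in it is the dimension of the span of the $T_H$-weights of $\Lie U_L/\Lie U_H$ and of $\C[S]$. This span is $\Span\Lambda_H$, which proves the first formula.

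Since $B_H\subseteq B_L$, we have $c_H(\R)\ge c_L(\R)$. The case $H=L$ now gives the remaining assertions.
\end{proof}

\begin{ex}
Let $u=1243$ and $v=4312$ in $S_4$. The interval consists of the permutations $x$ with $x(4)\in\{2,3\}$, so $\Psi^+=\{\epsilon_1-\epsilon_4,\epsilon_2-\epsilon_3\}$. The other labels at $v$ are $\epsilon_1-\epsilon_3$ and $\epsilon_3-\epsilon_4$. Hence $c(u,v)=4-2-2=0$, and $\R_{u,v}$ is spherical. The largest standard Levi subgroup acting on it has the single positive root $\epsilon_2-\epsilon_3$, and its complexity is $4-1-2=1$.
\end{ex}

\begin{ex}\label{ex:BC}
In type $B_k$ or $C_k$, let $u=s_{\epsilon_1-\epsilon_2}$ and $v=w_0u$. Then $\R$ is the variety of isotropic flags whose line is orthogonal to the basis vectors of weights $\pm\epsilon_1$. The reflections preserving $[u,v]$ are those preserving $\{\pm\epsilon_1\}$. In type $B_k$, the root $\epsilon_1$ is blocked. For this root, the kernel of the map from $V\cong\C^{2k-1}$ to the tangent space at a general point of $\R$ is a general isotropic line.

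In type $B_2$, the quadric $Q_1$ has rank one modulo this line. Indeed $\R\cong\mathbb P^1\times\mathbb P^1$ (see also \cite{GY26}), and $\Psi=\{\pm\epsilon_1,\pm\epsilon_2\}$. One of the two actions of $\mathrm{SL}_2$ does not come from $G$.

In type $B_3$, both $Q_1$ and $Q_2$ have rank three modulo the line, so $\epsilon_1\notin\Psi$. Hence $\Psi$ has type $B_2$ and $c(u,v)=7-4-2=1$. In type $C_3$, the group $\mathrm{SL}_2\times\mathrm{Sp}_4$ acts and $c(u,v)=7-5-2=0$. The same Bruhat interval thus gives a spherical variety in type $C_3$, and a variety that is spherical for no group in type $B_3$.
\end{ex}

\subsection{Automorphisms in the partial flag variety}
Let $P\supseteq B$ be a parabolic subgroup, with projection $\pi:G/B\to G/P$. Suppose that $v$ is minimal in its coset $vW_P$. The \emph{projected Richardson variety} $\Pi=\pi(\R_{u,v})$ is normal, and $\pi$ maps $\R^\circ$ isomorphically onto an open subset of $\Pi$ \cite{KLS14}. All Richardson varieties of $G/P$ and all positroid varieties arise in this way. By Blanchard's lemma $\TT$ acts on $\Pi$; this action also appears in \cite{BGS26}.

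\begin{theorem}
If $G$ is simply laced, then $\Aut^0(\Pi)$ is the product of $\TT$ and the image of $\Stab_G(\Pi)^0$.
\end{theorem}

\begin{proof}
Vector fields on $\Pi$ pull back injectively to sections over $\R$ of $\mathcal E=\pi^*\mathcal T_{G/P}$, which is a quotient of $\fg\otimes\mathcal O$. As in the proof of Theorem~\ref{thm:aut}, Lemma~\ref{lem:weights} shows that every section of nonzero weight comes from a root vector. It remains to show that a vector field $\xi$ of weight zero lies in $\Lie\TT$.

We claim that on any Richardson variety of $G/B$, a section $\xi$ of $\mathcal E$ of weight zero is the image of $\sum_ja_jp_j\,\partial/\partial p_j$ for some constants $a_j$. Use induction on $\ell(v)$ and Lemma~\ref{lem:recursion}. The claim is clear for a point, and it is preserved by translation by $\dot s$. Suppose that $u\le sv$. By Lemma~\ref{lem:weights}(3), $e_{-\alpha}\cdot\xi$ is a multiple of $e_{-\alpha}$. Elements of $\Lie T$ have the required form, and after subtracting one we may assume that $\xi$ is $U_{-\alpha}$-invariant. Then $\xi$ is determined by its restriction to $\R_{u,sv}$. The fields $p_j\,\partial/\partial p_j$ with $j\ge2$ are also invariant, so the claim follows by induction.

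On the open torus $(\C^*)^n\subseteq\R^\circ$, the logarithmic form $\omega$ is a constant multiple of $\bigwedge_jdp_j/p_j$. By the claim, $\iota_\xi\omega$ is logarithmic on this torus. It is also regular on $\R^\circ$, so it is logarithmic on $\R^\circ$. Proposition~\ref{prop:torus} now gives $\xi\in\Lie\TT$.
\end{proof}

\end{document}
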